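\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathcal Z}
\newcommand{\M}{\mathcal M}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\title[Single generation from strict comparison]{A short proof of single generation for $C^*$-algebras with strict comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elliott, Li and Niu proved that a separable unital $C^*$-algebra with strict comparison by tracial states and a unital copy of the Jiang--Su algebra is singly generated. We give a short proof of this theorem in full generality. The main step is a second-order Taylor estimate. It shows that, for any $J$ and all large $n$, some $Jn$ words in $n$ unitaries can be made to correlate with $Jn$ prescribed elements. The proof uses no approximate freeness, no Baire category argument and no structure theory of tracial completions. It does not assume the solution of the generator problem for $\mathrm{II}_1$ factors.
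\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a unital $C^*$-algebra with tracial state space $T(A)$. For $a,b\in A_+$ and $\tau\in T(A)$, put $d_\tau(a)=\lim_m\tau(a^{1/m})$, and write $a\precsim b$ if $a$ is a norm limit of elements $x^*bx$ with $x\in A$. We denote the Jiang--Su algebra by $\Z$.

\begin{theorem}[Elliott--Li--Niu]\label{main}
Let $A$ be a separable unital $C^*$-algebra with $T(A)\neq\varnothing$ such that, for $a,b\in A_+$,
\begin{equation}\label{C}
 d_\tau(a)<d_\tau(b)\ \text{ for all }\tau\in T(A)
 \quad\Longrightarrow\quad a\precsim b. \tag{C}
\end{equation}
If $\Z$ embeds unitally in $A$, then $A=C^*(g)$ for some $g\in A$.
\end{theorem}

Strict comparison in \cite{ELN} is the same implication for positive elements of $A\otimes\mathcal K$. It implies \eqref{C} by compression to the $(1,1)$ entry. So Theorem~\ref{main} is the main theorem of \cite{ELN} at full strength.

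\subsection*{Previous results}
Thiel and Winter \cite{TW} proved that separable unital $\Z$-stable $C^*$-algebras are singly generated. Some simple separable unital $C^*$-algebras are not \cite{ELN0}. Bouwen, Castillejos and Curda \cite{BCC} proved single generation for several classes with comparison, including simple separable tracially AF algebras. OpenAI \cite{OAI} proved that every $\mathrm{II}_1$ factor with separable predual is singly generated. Using that theorem and results from \cite{ELN}, Ma \cite{Ma} treated simple algebras with strict comparison whose uniform tracial completion has complemented partitions of unity. Theorem~\ref{main} itself implies the theorem on $\mathrm{II}_1$ factors \cite[\S9]{ELN}.

The only earlier proof of Theorem~\ref{main} that we know is the original one \cite[\S\S2--9]{ELN}. It starts from the regularity theorem for uniform tracial completions \cite{EHS} and builds an AF subalgebra with the same trace simplex. It then proves uniform quantization and word cancellation theorems, which supply approximately free unitaries. The perturbation of \cite{OAI} is carried out with these unitaries and Haagerup's inequality, and is followed by a Baire argument with moving traces and a minimax argument. This leads to seven generators for a hereditary subalgebra, and a matrix cone turns those into two generators for $A$.

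\subsection*{What is new}
Our contribution is a proof that needs none of the steps just listed. It has four parts.
\begin{enumerate}
\item Comparison directly produces commuting symmetries $\rho$, which we call \emph{signs}, with $\tau(\rho a)=0$ for prescribed elements $a$ and all traces $\tau$ at once (Section~\ref{s:signs}). This linear condition is the only independence we use.
\item With the help of signs, $Jn$ words in $n$ unitaries can be made to correlate with $Jn$ given elements (Section~\ref{s:words}). This is the main new step. No letter is repeated within a word, and different words overlap little. The error terms are therefore bounded by counting, with no need for freeness.
\item We apply this to the $k^2$ coordinates of a $k\times k$ matrix. The unitaries then fit into a fraction $O(1/J)$ of the columns. It follows that every element of $A$ is approximately generated by $\Z$ and finitely many elements of arbitrarily small total rank (Section~\ref{s:rank}).
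\item By comparison, a sequence of small total rank can be stored in the negative part of one self-adjoint generator (Section~\ref{s:proof}).
\end{enumerate}
The quoted results are (F1)--(F4) below. Three are facts about $\Z$ and a subalgebra of it, and one is the usual diagonal argument in an ultrapower.

\subsection*{Borrowed ideas}
Moving a long word by small conjugated perturbations of its letters is an idea of \cite{OAI}; see \cite[\S6]{ELN}. Splitting a tracially small element into a part of small norm and a part of small rank, and storing the latter by comparison, is taken from \cite[\S5]{ELN}. Counting occupied matrix entries goes back to Shen \cite{Sh}. The use of a negative part follows \cite{TW}. Lemma~\ref{symmetry} is a linear relative of Popa's incremental patching \cite{Po}. Section~\ref{s:rank} adapts the familiar device of random signs followed by a Hadamard transform \cite{AC}.

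\section{Notation and quoted facts}

From now on $A$ is as in Theorem~\ref{main}, and $\Z\subseteq A$ is any unital copy. For a tracial state $\tau$ put $\|x\|_q=\tau(|x|^q)^{1/q}$. We use the triangle and H\"older inequalities for these seminorms, and the relations $d_\tau(a+b)\le d_\tau(a)+d_\tau(b)$ and $d_\tau(x^*ax)\le d_\tau(a)$. If $\kappa:\mathbb R\to\mathbb R$ is $1$-Lipschitz and $x,y$ are self-adjoint, then
\begin{equation}\label{lip}
 \|\kappa(x)-\kappa(y)\|_2\le\|x-y\|_2.
\end{equation}
This follows from the spectral theorem for the commuting operators of left multiplication by $x$ and right multiplication by $y$ on $L^2(\tau)$.

For $x\in A$ and a finite set $S\subseteq A_+$, put
\[
 \|x\|_{2,u}=\sup_\tau\tau(x^*x)^{1/2},\qquad
 \rk(S)=\sum_{s\in S}\sup_\tau d_\tau(s),
\]
with suprema over $T(A)$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and form the tracial ultrapower
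\[
 \M=\ell^\infty(A)\big/\{(x_\nu):\lim\nolimits_{\mathcal U}\|x_\nu\|_{2,u}=0\}.
\]
Let $\mathcal T$ be the set of limit traces $(x_\nu)\mapsto\lim_{\mathcal U}\tau_\nu(x_\nu)$, where $\tau_\nu\in T(A)$. On $\M$ we define $\|\cdot\|_{2,u}$ and $\rk$ using suprema over $\mathcal T$. If $x$ is represented by self-adjoint elements $x_\nu$, then
\begin{equation}\label{los}
 \sup_{\tau\in\mathcal T}\tau(x)=\lim_{\mathcal U}\sup_{\tau\in T(A)}\tau(x_\nu).
\end{equation}
In particular $\|\cdot\|_{2,u}$ is a norm on $\M$.

\medskip
\noindent\textbf{Convention.} Every statement about $\M$ that involves $\tau$ or $\|\cdot\|_q$ is asserted for all $\tau\in\mathcal T$. No choice that we make depends on $\tau$.
\medskip

We quote the following facts. Here $\Z_{2^\infty,3^\infty}$ is the generalized dimension drop algebra; we need no properties of it other than those stated.

\begin{itemize}
\item[(F1)] $\Z$ is simple, has a unique tracial state, and satisfies $\Z\otimes\Z\cong\Z$ \cite{JS}. It contains a unital copy of $\Z_{2^\infty,3^\infty}$, and a positive contraction whose spectral distribution is Lebesgue measure on $[0,1]$ \cite[\S2]{Ro}.
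\item[(F2)] The image $R$ of $\ell^\infty(\Z)$ in $\M$ is a $\mathrm{II}_1$ factor. Indeed, by Kaplansky's density theorem it is the ultrapower of the tracial GNS closure of $\Z$; see \cite[Theorem~3.3]{KR}. All $\tau\in\mathcal T$ agree on $R$.
\item[(F3)] (Kirchberg's $\varepsilon$-test \cite[Lemma~3.1]{KR}.) Consider countably many conditions on a contraction $x\in\M$, each of the form $\|P(x)\|_{2,u}=0$ or $\sup_\tau|\tau(P(x))|=0$, where $P$ is a $*$-polynomial with coefficients in $\M$. If every finite set of them can be satisfied with arbitrarily small error, then all of them can be satisfied exactly.
\item[(F4)] There are orthogonal full positive elements $y',z'\in\Z_{2^\infty,3^\infty}$ and a positive element $x\in\Z\otimes\Z_{2^\infty,3^\infty}$ such that $\Z\otimes\Z_{2^\infty,3^\infty}=C^*(x,1\otimes y')$. This is \cite[Lemma~3.4]{TW}, applied to $\Z$.
\end{itemize}

\section{Signs}\label{s:signs}

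\begin{lemma}\label{kernel}
Let $e\in R$ be a projection and let $c\in\M_+$ satisfy $\tau(e)+d_\tau(c)\le1$. Then there is $v\in\M$ with $v^*v=e$ and $cv=0$.
\end{lemma}

\begin{proof}
We may assume $e\ne0$. Given $\eta>0$, choose a projection $e'\le e$ in $R$ with $0<\tau(e-e')<\eta$. Lift $e'$ and $c$ to bounded positive sequences $(g_\nu)$ and $(c_\nu)$. Put $a_\nu=(2g_\nu-1)_+$ and $b_\nu=(1-c_\nu/\eta)_+$. Then $(a_\nu)$ also represents $e'$, and
\[
 d_\sigma(b_\nu)-d_\sigma(a_\nu)\ge\sigma\bigl(b_\nu-\min(2g_\nu,1)\bigr)
 \qquad(\sigma\in T(A)).
\]
The sequence $b_\nu-\min(2g_\nu,1)$ represents $(1-c/\eta)_+-e'$. The trace of this element is at least $1-d_\tau(c)-\tau(e')\ge\tau(e-e')$, a positive constant. By \eqref{los} and \eqref{C}, we have $a_\nu\precsim b_\nu$ for all $\nu$ in a set belonging to $\mathcal U$.

For these $\nu$ choose $v_\nu\in b_\nu^{1/2}A$ with $\|v_\nu^*v_\nu-a_\nu\|<1/\nu$, and put $v_\nu=0$ otherwise. Then $c_\nu v_\nu=\min(c_\nu,\eta)v_\nu$. So $v=(v_\nu)$ satisfies $v^*v=e'$ and $\|cv\|\le\eta$. Now apply (F3).
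\end{proof}

\begin{lemma}\label{symmetry}
Let $p\in\M$ be a projection whose trace does not depend on $\tau$, and let $D\subseteq\M$ be norm separable. There is $\rho=\rho^*\in p\M p$ with $\rho^2=p$ and $\tau(\rho a)=0$ for all $a\in D$.
\end{lemma}

\begin{proof}
Lemma~\ref{kernel} with $c=1-p$ gives a partial isometry $w$ with $w^*w\in R$, $\tau(w^*w)=\tau(p)$ and $ww^*\le p$. Equality of traces forces $ww^*=p$. Replacing $p$ and $D$ by $w^*w$ and $w^*Dw$, we may assume $p\in R$. By (F3), it suffices to treat finitely many self-adjoint elements $a_1,\dots,a_m$ in place of $D$, and to make $\|p-\rho^2\|_{2,u}$ arbitrarily small.

For a large integer $r$, choose orthogonal projections $e_1,\dots,e_r\le p$ in $R$, each of trace $\theta=\tau(p)/(2r+m)$. Put $e=\sum_ie_i$. For $i=1,\dots,r$ in turn, choose $v_i$ with $v_i^*v_i=e_i$ and $c_iv_i=0$, where
\[
 c_i=(1-p)+e+\sum_{j<i}v_jv_j^*+\sum_{l=1}^m a_le_ia_l.
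\]
Lemma~\ref{kernel} allows this, because $d_\tau(c_i)\le1-\tau(p)+(r+i-1+m)\theta\le1-\theta$.

Each positive summand of $c_i$ annihilates $v_i$. Hence $v=\sum_iv_i$ satisfies $v^*v=e$ and $vv^*\le p-e$, and $\tau(a_lv)=\sum_i\tau(e_ia_lv_i)=0$. Put $\rho=v+v^*$. Then $\tau(\rho a_l)=0$, and $p-\rho^2$ is a projection of trace $m\theta\le m/(2r)$.
\end{proof}

Let $M_k\subseteq R$ be a unital matrix algebra, and put $N=M_k'\cap\M$. Then $\M=M_k\otimes N$ and $\tau=\tr\otimes\,\tau|_N$, where $\tr$ is the normalized trace. A \emph{symmetry} is a self-adjoint unitary.

\begin{lemma}\label{fresh}
Let $\rho_1,\dots,\rho_j\in N$, with $j\ge0$, be commuting symmetries such that each of the $2^j$ projections $\prod_i\frac12(1\pm\rho_i)$ has trace $2^{-j}$. Let $D\subseteq N$ be a separable unital $C^*$-subalgebra containing them. Then there is a symmetry $\rho_{j+1}\in N$ that commutes with $\rho_1,\dots,\rho_j$ and satisfies $\tau(\rho_{j+1}a)=0$ for all $a\in D$. In particular, the enlarged family again satisfies the hypothesis.
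\end{lemma}

\begin{proof}
For each of the $2^j$ projections $q$, apply Lemma~\ref{symmetry} to $e_{11}\otimes q$ and $D$. The result is $e_{11}\otimes\rho_q$, where $\rho_q$ is a symmetry of $qNq$ with $\tau(\rho_qa)=0$ for $a\in D$. Put $\rho_{j+1}=\sum_q\rho_q$.
\end{proof}

To \emph{choose a fresh sign} means to apply Lemma~\ref{fresh} to all the signs chosen so far in $N$, with $D$ containing every element of $N$ specified so far. In particular, all signs chosen in $N$ commute.

\section{Many words in few unitaries}\label{s:words}

In this section $J\ge1$ and $n\ge4^J$ are integers, and $K=Jn$.

\begin{lemma}\label{sets}
There are nonempty sets $L_1,\dots,L_K\subseteq\{1,\dots,n\}$ such that
\[
 \sum_{i\le j}|L_i\cap L_j|^2\le5|L_j|^2\qquad(1\le j\le K).
\]
\end{lemma}

\begin{proof}
The first $n$ sets will have size $2$, the next $n$ size $4$, and so on up to $2^J$. Suppose $L_i$ has been chosen for $i<j$, and let $\ell$ be the size prescribed for $L_j$. Then $\sum_{i<j}|L_i|\le2n\ell$, and $\mu_i:=|L_i|\ell/n\le1$.

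A uniformly random set $L$ of size $\ell$ contains a given point with probability $\ell/n$, and two given points with probability at most $(\ell/n)^2$. Hence
\[
 \mathbb E\sum_{i<j}|L_i\cap L|^2\le\sum_{i<j}(\mu_i+\mu_i^2)\le2\sum_{i<j}\mu_i\le4\ell^2.
\]
Take for $L_j$ a set for which the sum is at most $4\ell^2$. The term $i=j$ adds $\ell^2$.
\end{proof}

\begin{proposition}\label{words}
Let $\alpha>0$, and let $m_1,\dots,m_K\in N$ satisfy $\|m_j\|_4\le1$. There are $v_1,\dots,v_K\in N$ with $\|v_j\|\le\sqrt2$ and
\[
 \sum_{j=1}^K\re\tau(m_j^*v_j)\ge\sum_{j=1}^K\bigl(\alpha\|m_j\|_2^2-30\alpha^2\bigr),
\]
all lying in the $C^*$-algebra generated by finitely many fresh signs and $4n$ further elements of $N$.
\end{proposition}

\begin{proof}
On $M_2(N)$ we use the unnormalized trace $T(X)=\tau(X_{11})+\tau(X_{22})$ and the seminorms $\|X\|_q=T(|X|^q)^{1/q}$. For a tuple $u=(u_1,\dots,u_n)$ of unitaries in $M_2(N)$, let
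\[
 W_j(u)=\prod_{p\in L_j}u_p\qquad\text{(in increasing order of $p$)}.
\]
By induction on $j$ we construct matrices
\[
 X_j=\begin{pmatrix}\rho_jm_j&0\\ \rho_j'm_j&0\end{pmatrix},
 \qquad \rho_j,\rho_j'\text{ signs},
\]
and tuples $u^{(j)}$ such that
\begin{equation}\label{invariant}
 \Phi_j(u^{(j)})\ge\sum_{i\le j}\bigl(\alpha\|m_i\|_2^2-30\alpha^2\bigr),
 \quad\text{where}\quad
 \Phi_j(u)=\sum_{i\le j}\re T\bigl(X_i^*W_i(u)\bigr).
\end{equation}
This suffices. Indeed, for $u=u^{(K)}$ put $v_j=\rho_jW_j(u)_{11}+\rho_j'W_j(u)_{21}$. Then $\|v_j\|\le\sqrt2$ and $\tau(m_j^*v_j)=T(X_j^*W_j(u))$. The $4n$ further elements are the entries of $u_1,\dots,u_n$.

Start with $u^{(0)}=(1,\dots,1)$. At step $j$, write $u=u^{(j-1)}$ and $W=W_j(u)$. Let $D$ be the unital $C^*$-algebra generated by the $m_i$, the earlier signs and the entries of $u$. Choose a fresh sign $\rho_j$ and then a fresh sign $\rho_j'$. Put
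\[
 Y=X_jW^*,\qquad h=Y-Y^*.
\]
Freshness and traciality give
\begin{equation}\label{null}
 T(GX_j)=T(GX_j^*)=T(Gh)=0\qquad(G\in M_2(D)).
\end{equation}

Write $L_j=\{p_1<\dots<p_\ell\}$, and put $g_0=1$ and $g_r=u_{p_1}\cdots u_{p_r}$. Since $h^*=-h$, the formulas
\[
 u_{p_r}(s)=g_{r-1}^*\,e^{sh/\ell}\,g_r\quad(1\le r\le\ell),
 \qquad u_p(s)=u_p\quad(p\notin L_j)
\]
define a tuple of unitaries for each real $s$, with $u(0)=u$. The product over $L_j$ telescopes, so $W_j(u(s))=e^{sh}W$. For every $i$, the word $W_i(u(s))$ is a product of fixed unitaries from $M_2(D)$ and exactly $|L_i\cap L_j|$ factors $e^{sh/\ell}$. We now expand $f(s)=\Phi_j(u(s))$ to second order.

\smallskip
\emph{The value at $0$.} By \eqref{null}, $T(X_j^*W)=0$. Hence $f(0)=\Phi_{j-1}(u)$.

\smallskip
\emph{The first derivative.} For $i<j$, the derivative of $T(X_i^*W_i(u(s)))$ at $0$ has the form $T(Gh)$ with $G\in M_2(D)$, so it vanishes. Therefore
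\[
 f'(0)=\re T(X_j^*hW)=\re T(Y^*h)=\tfrac12\|h\|_2^2\ge\|h_{12}\|_2^2.
\]
Here $h_{12}=\rho_jm_jW_{21}^*-W_{11}m_j^*\rho_j'$. The two terms are orthogonal in $L^2(\tau)$, because $\rho_j'$ was chosen fresh after $\rho_j$. Since $W_{11}^*W_{11}+W_{21}^*W_{21}=1$, we get
\[
 f'(0)\ge\|m_jW_{21}^*\|_2^2+\|m_jW_{11}^*\|_2^2=\|m_j\|_2^2.
\]

\emph{The second derivative.} The second derivative of $W_i(u(s))$ is a sum of $|L_i\cap L_j|^2$ terms $\ell^{-2}U_0hU_1hU_2$, with $U_0,U_1,U_2$ unitary. Since $X_i^*X_i=\operatorname{diag}(2m_i^*m_i,0)$, both $\|X_i\|_2$ and $\|X_i\|_4$ are at most $\sqrt2$. In particular $\|h\|_4\le2\sqrt2$. H\"older's inequality and Lemma~\ref{sets} give, for all $s$,
\[
 |f''(s)|\le\sum_{i\le j}\frac{|L_i\cap L_j|^2}{\ell^2}\,\|X_i\|_2\,\|h\|_4^2\le5\cdot\sqrt2\cdot8<60.
\]

By Taylor's theorem, $f(\alpha)\ge\Phi_{j-1}(u)+\alpha\|m_j\|_2^2-30\alpha^2$. So $u^{(j)}=u(\alpha)$ satisfies \eqref{invariant}.
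\end{proof}

\section{Approximate generation by elements of small rank}\label{s:rank}

Proposition~\ref{words} is useful when the $2$-norms of the $m_j$ are not too small compared with their $4$-norms. The next lemma replaces the coordinates of a matrix by combinations with this property.

\begin{lemma}\label{flat}
Let $z_1,\dots,z_K\in N$ be self-adjoint, with $Q:=\sum_pz_p^2\le1$. There are self-adjoint contractions $\xi_1,\dots,\xi_K$, in the algebra generated by finitely many fresh signs, such that for every $\chi\in\{\pm1\}^K$ the element $m=\sum_p\chi_p\xi_pz_p$ satisfies
\[
 \|m\|_2^2\ge\tfrac13\tau(Q),\qquad\|m\|_4\le2.
\]
\end{lemma}

\begin{proof}
Let $r=2^K$, and list $\{\pm1\}^K$ as $\omega^1,\dots,\omega^r$. For $l=1,\dots,r$ in turn, choose $K$ successive fresh signs $\rho$, and let $q_l$ be the product of the $K$ projections $\frac12(1+\rho)$. Then
\[
 \tau(q_la)=\tau(a)/r\qquad\text{for }a\in D_l:=C^*(1,z_1,\dots,z_K,q_1,\dots,q_{l-1}).
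\]
The projections $f_l=q_l\prod_{i<l}(1-q_i)$ are pairwise orthogonal, and
\begin{align}
 \tau(f_la)&\le\tau(a)/r&&(0\le a\in D_l),\label{upper}\\
 \tau(f_la)&=r^{-1}(1-r^{-1})^{l-1}\tau(a)\ge\tau(a)/(3r)&&(0\le a\in D_1).\label{lower}
\end{align}
Put $\xi_p=\sum_l\omega^l_pf_l$.

Fix $\chi$. Then $m=\sum_lf_ly_l$, where $y_l=\sum_p\chi_p\omega^l_pz_p$ runs through all the sums $\sum_p\pm z_p$. Averaging over the scalar signs, and using $|\tau(z_pz_qz_pz_q)|\le\tau(z_p^2z_q^2)$, we get
\[
 \frac1r\sum_ly_l^2=Q,\qquad\frac1r\sum_l\tau(y_l^4)\le3\tau(Q^2)\le3.
\]
We have $m^*m=\sum_la_l$ with $a_l=y_lf_ly_l$, and $\tau(a_l)=\tau(f_ly_l^2)$. So \eqref{upper} and \eqref{lower} give $\frac13\tau(Q)\le\|m\|_2^2\le1$. Also, \eqref{upper} gives
\[
 \tau(a_l^2)\le\tau(f_ly_l^4)\le\tau(y_l^4)/r,\qquad
 \tau(a_la_i)=\tau(f_l\,y_la_iy_l)\le\tau(y_l^2a_i)/r\quad(i<l).
\]
Summing, we obtain $\|m\|_4^4\le3+2\sum_i\tau(Qa_i)\le3+2\|m\|_2^2\le5$.
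\end{proof}

\begin{lemma}\label{correlate}
Let $z\in\M$ be a self-adjoint contraction, and let $\alpha,\gamma>0$. There are a finite set $S\subseteq\M_+$ with $\rk(S)<\gamma$ and an element $b\in C^*(R,S)$ such that
\[
 \|b\|_2^2\le2,\qquad\re\tau(zb)\ge\frac\alpha6\|z\|_2^2-60\alpha^2.
\]
\end{lemma}

\begin{proof}
Let $J\ge8$ be a power of $2$ with $40/J<\gamma$. Put $k=4^J$, $K=k^2$ and $n=K/J$, so that $n\ge4^J$. Write $\M=M_k\otimes N$ as in Section~\ref{s:signs}. Choose a basis $\sigma_1,\dots,\sigma_K$ of $M_k$ consisting of self-adjoint matrices that are orthonormal for $\tr$. Then $z=\sum_p\sigma_p\otimes z_p$ with $z_p\in N$ self-adjoint, and
\[
 Q=\sum_pz_p^2=(\tr\otimes\operatorname{id})(z^2)\le1,\qquad\tau(Q)=\|z\|_2^2.
\]
Take $\xi_p$ from Lemma~\ref{flat}. Let $H$ be a $K\times K$ matrix with entries $\pm1$ and orthogonal rows, for instance a tensor power of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. Put $m_j=\sum_pH_{jp}\xi_pz_p$. Apply Proposition~\ref{words} to the elements $m_j/2$ to obtain $v_1,\dots,v_K$, and define
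\[
 \hat v_p=\frac1K\sum_jH_{jp}v_j,\qquad b=\sum_p\sigma_p\otimes\xi_p\hat v_p.
\]
Orthogonality gives $\|b\|_2^2\le\sum_p\|\hat v_p\|_2^2=\frac1K\sum_j\|v_j\|_2^2\le2$. Moreover,
\[
 \re\tau(zb)=\sum_p\re\tau(z_p\xi_p\hat v_p)=\frac1K\sum_j\re\tau(m_j^*v_j)
 \ge2\Bigl(\frac\alpha{12}\|z\|_2^2-30\alpha^2\Bigr).
\]

It remains to count. All the signs used commute, so together they generate a finite-dimensional abelian algebra, which has a single generator. Hence $b$ lies in the algebra generated by $M_k$ and $4n+1$ elements of $N$. The first $5k/J$ columns of a $k\times k$ matrix have $5n\ge4n+1$ positions. Place these elements there, and zeros elsewhere, to form $y\in M_k\otimes N$. Then $b\in C^*(M_k,y)$, and $y=ye$ for a projection $e\in M_k$ of trace $5/J$.

Let $S$ consist of the positive and negative parts of $\re y$ and $\im y$. Since $(\re y)^2+(\im y)^2=\frac12(y^*y+yy^*)$, each $s\in S$ has $d_\tau(s)\le2\tau(e)$. Thus $\rk(S)\le40/J<\gamma$.
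\end{proof}

\begin{proposition}\label{approx}
For every self-adjoint $a\in A$ and all $\varepsilon,\gamma>0$, there is a finite set $S\subseteq A_+$ with $\rk(S)<\gamma$ and $\dist(a,C^*(\Z,S))\le\varepsilon$ in the operator norm.
\end{proposition}

\begin{proof}
We may assume $\|a\|\le\frac12$. Choose $\delta>0$, then $\alpha\in(0,1)$, then an integer $t\ge1$, such that
\[
 2\delta^2/\varepsilon^2<\gamma/2,\qquad(1-\alpha^3/3)^t+366\alpha<\delta^2.
\]

\emph{Approximation in $\M$.} We also write $a$ for its image in $\M$. Let $\kappa$ be the nearest-point map from $\mathbb R$ onto $[-\frac12,\frac12]$, and put $c_0=0$. Given a self-adjoint $c_i$ with $\|c_i\|\le\frac12$, apply Lemma~\ref{correlate} to $z=a-c_i$ with rank bound $\gamma/(2t)$. With the resulting $b$, put $c_{i+1}=\kappa(c_i+\alpha^2\re b)$. Since $\kappa(a)=a$, inequality \eqref{lip} gives
\[
 \|a-c_{i+1}\|_2^2\le\|z-\alpha^2b\|_2^2\le(1-\alpha^3/3)\,\|a-c_i\|_2^2+122\alpha^4.
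\]
Summing a geometric series, we get $\|a-c_t\|_{2,u}<\delta$. Also $c_t\in C^*(R,S')$ for a finite set $S'\subseteq\M_+$ with $\rk(S')<\gamma/2$.

\smallskip
\emph{Return to $A$.} For small $\eta>0$, some $*$-polynomial $c$ in elements of $R$ and the elements $(s-\eta)_+$, $s\in S'$, still satisfies $\|a-c\|_{2,u}<\delta$. Lift these elements of $R$ to bounded sequences in $\Z$, and lift each $s$ to a bounded positive sequence $(s_\nu)$. By \eqref{los},
\[
 \lim_{\mathcal U}\sup_{\sigma\in T(A)}d_\sigma\bigl((s_\nu-\eta)_+\bigr)
 \le\sup_{\tau\in\mathcal T}\tau\bigl(\min(s/\eta,1)\bigr)
 \le\sup_{\tau\in\mathcal T}d_\tau(s).
\]
Evaluate the polynomial at a suitable coordinate $\nu$ and take its real part. This gives a finite set $S''\subseteq A_+$ with $\rk(S'')<\gamma/2$ and a self-adjoint $c'\in C^*(\Z,S'')$ with $\|a-c'\|_{2,u}<\delta$.

\smallskip
\emph{Passage to the operator norm.} Put $s^\pm=(\pm(a-c')-\varepsilon)_+\in A$. Chebyshev's inequality gives $d_\sigma(s^\pm)\le\delta^2/\varepsilon^2$ for all $\sigma\in T(A)$. Functional calculus gives $\|a-(c'+s^+-s^-)\|\le\varepsilon$. Take $S=S''\cup\{s^+,s^-\}$.
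\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

By (F1) there are unital inclusions
\[
 B:=\Z\otimes\Z_{2^\infty,3^\infty}\subseteq\Z\otimes\Z\subseteq A.
\]
We use Proposition~\ref{approx} for the copy $\Z\otimes1\subseteq B$. Take $x,y',z'$ from (F4), and put $y=1\otimes y'$, so that $B=C^*(x,y)$.

Let $h\in\Z$ be a positive contraction with Lebesgue distribution on $[0,1]$. For an open interval $I\subseteq(0,1)$, choose a continuous function $\varphi_I\ge0$ that is nonzero exactly on $I$, and put $e_I=\varphi_I(h)\otimes z'\in B$. Then $e_Iy=0$, and disjoint intervals give orthogonal elements. Every $\tau\in T(A)$ restricts to the unique trace of $\Z\otimes\Z$, which is the product trace and is faithful. Hence $d_\tau(e_I)=\beta|I|$ for a constant $\beta>0$.

\smallskip
\emph{Step 1: moving into a corner.} The element $e_0=e_{(0,1/2)}$ is full in $B$, because both of its tensor factors are full. So there are $b_1,\dots,b_r\in B$ with $\sum_ib_ie_0^2b_i^*=1$. For $s\in A_+$,
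\[
 s=\sum_{i,l}b_ie_0\,(e_0b_i^*sb_le_0)\,e_0b_l^*.
\]
By polarization, $b_i^*sb_l$ is a linear combination of the four positive elements $(b_i+\zeta b_l)^*s(b_i+\zeta b_l)$ with $\zeta^4=1$. On each of them $d_\tau$ is at most $d_\tau(s)$. Thus every finite set $S\subseteq A_+$ lies in $C^*(B,e_0S'e_0)$ for a finite set $S'\subseteq A_+$ with $\rk(S')\le4r^2\rk(S)$.

Let $(a_n)$ list a countable dense set of self-adjoint elements of $A$, each infinitely often. Proposition~\ref{approx} now gives finite sets $S_n\subseteq A_+$ with
\begin{equation}\label{stages}
 \sum_n\rk(S_n)<\beta/2,\qquad\dist\bigl(a_n,C^*(B,e_0S_ne_0)\bigr)<1/n.
\end{equation}

\emph{Step 2: comparison.} List the disjoint union of the $S_n$ as $s_1,s_2,\dots$. By \eqref{stages}, there are disjoint open intervals $I_j\subseteq(\frac12,1)$ with $\beta|I_j|>\sup_\tau d_\tau(s_j)$. Put $e_j=e_{I_j}$. By \eqref{C}, $s_j\precsim e_j$. So there is $v_j\in e_j^{1/2}Ae_0$ with $v_j^*v_j$ as close to $e_0s_je_0$ as we wish.

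The $n$th distance inequality in \eqref{stages} is witnessed by one polynomial, and each $j$ belongs to only one $S_n$. We can therefore choose the $v_j$ so that all these inequalities remain true with $v_j^*v_j$ in place of $e_0s_je_0$. Then
\begin{equation}\label{generate}
 A=C^*(B,v_1,v_2,\dots).
\end{equation}

\emph{Step 3: two self-adjoint generators.} Choose $\lambda_j>0$ with $\sum_j\lambda_j\|v_j\|<\infty$, and put $v=\sum_j\lambda_jv_j$. The elements $y,e_0,e_1,\dots$ are pairwise orthogonal. Hence
\[
 v^2=0,\qquad yv=vy=0,\qquad e_0v=0,\qquad ve_j=0\quad(j\ge1).
\]
So the positive element
\[
 w=2(v+v^*)_+=v+v^*+|v|+|v^*|
\]
is orthogonal to $y$. This means that $y$ and $w$ are the positive and negative parts of $y-w$. Consequently $C^*(x,y-w)$ contains $B$ and $w$. For $j\ge1$ it also contains
\[
 \lim_{m\to\infty}e_j^{1/m}\,w\,e_0^{1/m}=\lim_{m\to\infty}e_j^{1/m}\,v\,e_0^{1/m}=\lambda_jv_j.
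\]
By \eqref{generate}, $A=C^*(x,y-w)$. Thus $g=x+i(y-w)$ generates $A$. \qed

\end{document}
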